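\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\md}{\mathrm{mod}\,}
\newcommand{\Mvir}{\mathfrak{M}_{\mathrm{vir}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title{Wall-crossing of the motivic Donaldson-Thomas invariants under arbitrary derived equivalences}
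\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a wall-crossing formula for the motivic Donaldson-Thomas invariants of any two quivers with formal potentials whose derived categories are related by a tilting. The equivalence is only required to be linear and triangulated: it need not respect dg enhancements, Calabi-Yau structures or orientation data. We also give versions which count all modules, nilpotent or not, for finite potentials. They contain Nagao's formula.
\end{abstract}

\section*{Introduction}
The motivic Donaldson-Thomas (DT) invariants of a quiver with a potential (QP) are built from the motivic vanishing cycles of the trace of the potential \cite{ks,bbs}. Nagao \cite{nagao} showed that under a mutation their generating series changes by two motivic dilogarithms. He assumed that both potentials are finite, that the QP has a cut, and that the vertex is a strict source.

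A mutation is one example of a derived equivalence \cite{ky}. There are many others, for instance the mutations of non-commutative crepant resolutions at vertices with loops \cite{iw}. In the theory of Kontsevich and Soibelman, an equivalence preserves the invariants if it preserves three additional structures: the $A_\infty$-enhancement, the Calabi-Yau structure and the orientation data. We show that, for nilpotent modules over arbitrary QPs, none of the three conditions is needed.

\section*{Main result}
Quivers are finite and may have loops and $2$-cycles. Potentials are complex linear combinations of cycles of length at least $2$. We write $J$ and $\Gamma$ for the Jacobi algebra and the Ginzburg dg algebra of $(Q,W)$, and $s_i$ for the simple module at a vertex $i$. There are two settings.
\begin{itemize}
\item In the \emph{complete setting} \cite{dwz,ks}, $W$ may be infinite and $J$, $\Gamma$ are completed. Finite dimensional modules are nilpotent.
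\item In the \emph{finite setting} \cite{nagao}, $W$ is finite and nothing is completed.
\end{itemize}
Let $\D$ be the derived category of dg $\Gamma$-modules with finite dimensional total cohomology, and $\md J$ its heart. Primes refer to a second QP $(Q',W')$. A subcategory $\mathcal{C}\subset\md J$ given by an open condition has a generating series $\A(\mathcal{C})=\sum\Mvir(\mathcal{C};\vv)y_\vv$ (Definition \ref{def_dt}). We put $\A_{Q,W}=\A(\md J)$.

For a triangle equivalence $\Phi\colon\D\to\D'$ and $m\in\Z$, put
\[
\mathcal{C}_m=\{E\in\md J\mid\Phi(E)[m]\in\md J'\},\qquad \mathcal{C}'_m=\Phi(\mathcal{C}_m)[m].
\]
We call $\Phi$ a \emph{tilting} if the objects of $\Phi(\md J)$ have cohomology only in degrees $0$ and $1$. In this case $(\T,\F):=(\mathcal{C}_0,\mathcal{C}_1)$ and $(\mathcal{C}'_1,\mathcal{C}'_0)$ are torsion pairs, and we put
\[
\EE(\F)=\sum_\vv\Mvir(\F;\vv)\,y_\vv,\qquad \EE(\F[1])=\sum_\vv\Mvir(\F;\vv)\,y_{-\vv}.
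\]
Both series are computed from $(Q,W)$. If $k$ has no loops and $\F=\{s_k^{\oplus n}\}$, they are the motivic dilogarithms $\EE(s_k)$ and $\EE(s_k[1])$ of \cite{nagao}.

\begin{thm}\label{main}
Let $\Phi\colon\D\to\D'$ be a $\C$-linear triangle equivalence. Assume one of the following:
\begin{itemize}
\item[\textup{(a)}] we are in the complete setting;
\item[\textup{(b)}] we are in the finite setting, $W$ and $W'$ are homogeneous for some positive integer weights on the arrows, and $\Phi$ comes from a derived Morita equivalence of $\Gamma$ and $\Gamma'$.
\end{itemize}
Then $\Phi$ acts on dimension vectors by an isomorphism $\phi$, and
\begin{equation}\label{eq_inv}
\Mvir(\mathcal{C}_m;\vv)=\Mvir\bigl(\mathcal{C}'_m;(-1)^m\phi(\vv)\bigr)\qquad\text{for all $m$ and $\vv$.}
\end{equation}
If $\Phi$ is a tilting then, identifying $y_\vv$ with $y_{\phi(\vv)}$, we have
\begin{equation}\label{eq_wc}
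\EE(\F[1])^{-1}\times\A_{Q',W'}=\A_{Q,W}\times\EE(\F)^{-1}.
\end{equation}
\end{thm}
Each side of \eqref{eq_wc} is computed in the motivic torus of its own quiver. Case (b) covers helices on del Pezzo surfaces and dimer models in which every edge lies in a perfect matching. For arbitrary finite potentials we have the following.

\begin{thm}\label{main2}
Consider the finite setting.
\begin{itemize}
\item[\textup{(1)}] Suppose that $\Phi$ comes from a derived Morita equivalence, multiplies the Serre pairings by a constant, and acts on dimension vectors by an isomorphism $\phi$. Then the conclusions of Theorem \ref{main} hold modulo the relations \eqref{eq_rel}.
\item[\textup{(2)}] Let $k$ be a vertex without loops such that no $2$-cycle through $k$ occurs in $W$, and let $(Q',W')$ be the mutation at $k$ (\S\ref{ss_mut}). Then \eqref{eq_wc} holds for $\F=\{s_k^{\oplus n}\}$, with no extra relations.
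\end{itemize}
\end{thm}
Part (2) is \cite[Theorem 0.1]{nagao} without the cut and the strict source.

\section*{Sketch of the proof}
\noindent{\it\underline{First step}}\smallskip

A torsion pair factorizes the generating series (\S\ref{sec_fp}). This reduces \eqref{eq_wc} to \eqref{eq_inv}.

\medskip\noindent{\it\underline{Second step}}\smallskip

We compare the two vanishing cycles at every point of the moduli stack. Generic points must be included, so we work over fields $K\supset\C$ which are not algebraically closed. At such a point the trace of the potential is the sum of a series $f^{\min}$ of order at least $3$ and a quadratic form. Suppose first that $\Phi$ is given by a bimodule.

\smallskip\noindent(A) Obstruction theory gives $df'^{\min}=A\,df^{\min}$, where $A(0)$ measures the failure of $\Phi$ to preserve Serre duality. The eigenvalues of $A(0)$ turn out to lie in $\C$. This allows us to identify the functions induced on each jet space over $K$.

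\smallskip\noindent(B) The difference of the two quadratic forms in the Witt group of $K$ is unchanged when the module degenerates to a sum of the $s_i$. So it is defined over $\C$.

\smallskip
Finally, in the complete setting any equivalence is, on the objects we count, the composition of one given by a bimodule and an isomorphism of Jacobi algebras. The method of (A) shows that the invariants depend only on the Jacobi algebra (Theorem \ref{thm_jac}).

\section*{Comments}
\begin{itemize}
\item[(a)] The factorization rests on the integral identity conjectured in \cite{ks}. It was proved for polynomials in \cite{le,np,ln}, for formal series in \cite{ng} and for stacks in \cite{bu}. We include a proof, following the idea of \cite{le,ln}, because we define vanishing cycles of formal functions through jets. No novelty is claimed for \S\ref{sec_fp}.
\item[(b)] The closest earlier work concerns equivalences which preserve the Calabi-Yau structure. Kontsevich and Soibelman treat mutations of polynomial potentials in \cite[\S5.7]{coha}; Theorem \ref{main2} (2) is essentially their argument combined with the integral identity. Davison \cite{da} proved invariance of orientation data under mutations and other such equivalences. Efimov \cite{ef} treats iterated mutations in Hodge theory. Van Garderen \cite{vg} obtains symmetries of BPS invariants of compound Du Val singularities from equivalences with dg lifts.
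\item[(c)] For an analytic potential with $\dim J<\infty$, Hua and Keller \cite{hk} showed that the sheaf of vanishing cycles depends only on $J$ together with the class of $W$ in $J/[J,J]$. Theorem \ref{thm_jac} shows that for the motivic invariants neither this class nor the two hypotheses are needed. Its proof applies the path method of Moser and Mather (cf.\ \cite{my}) to jet spaces.
\item[(d)] We do not know whether the condition on Serre pairings and the relations \eqref{eq_rel} can be removed from Theorem \ref{main2} (1). These relations are imposed throughout in \cite{ks,bjm}. They are not imposed in Theorem \ref{main}.
\end{itemize}

\section{Motivic Donaldson-Thomas invariants}
\subsection{Motivic ring}
Let $S$ be a complex variety or the spectrum of a field containing $\C$. Let $\M_S$ be the Grothendieck group of $S$-varieties with good $\hat\mu$-actions, with $\LL$ inverted \cite{dl,lo}. An equivariant affine bundle of rank $r$ over $X$ has class $\LL^r[X]$. The product is always the convolution
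\[
[X]\cdot[Y]=[F_0\times^{\mu_n^2}(X\times_SY)]-[F_1\times^{\mu_n^2}(X\times_SY)],
\]
where $F_c=\{u^n+v^n=c\}\subset\Gm^2$ and the actions factor through $\mu_n$. Push-forward is written $\int$. We use two standard facts.
\begin{itemize}
\item[(M1)] A class is zero if its restriction to every scheme point of $S$ is zero (spread out and use noetherian induction).
\item[(M2)] A $\mu_n$-action which extends to a $\Gm$-action over $S$ has the same class as the trivial action (stratify by stabilizers).
\end{itemize}

Let $F$ be a weighted homogeneous polynomial of degree $n$ on $\mathbb{A}^r_S$. The weights give a $\mu_n$-action, and we put
\[
\epsilon(F)=\LL^{-r}\bigl([F=0]-[F=1]\bigr).
\]
If $F$ and $G$ have disjoint variables, then $\epsilon(F+G)=\epsilon(F)\epsilon(G)$. Indeed, the part of $\{F+G=c\}$ where $FG\ne0$ is $F_c\times^{\mu_n^2}(\{F=1\}\times_S\{G=1\})$, and (M2) applies to $\{F=0\}$ and $\{G=0\}$. We have $\epsilon(xx')=\LL^{-1}$, so $\LL^{1/2}:=1-[\mu_2]$ is a square root of $\LL$. For a unit $a$ on $S$ put $\Upsilon(a)=\LL^{1/2}\epsilon(ax^2)$. In Theorem \ref{main2} (1), and only there, we divide by all push-forwards of multiples of the relations
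\begin{equation}\label{eq_rel}
\Upsilon(a)\Upsilon(b)=\Upsilon(ab).
\end{equation}

Call a sequence $(a_n)_{n\ge1}$ in $\M_S$ \emph{recurrent} if it satisfies a linear recurrence over $\Z[\LL^{\pm1/2}]$ whose first and last coefficients are units. It then extends uniquely to $n\in\Z$, and we put
\[
\Lim a_n:=a_0=-\lim_{\tau\to\infty}\sum_{n\ge1}a_n\tau^n .
\]
This operation commutes with sums, products, pull-backs and push-forwards.

\subsection{Jets}
Let $f\in\mathcal{O}(S)[[x_1,\dots,x_d]]$. Put $x_i(t)=\sum_{k=1}^nx_{i,k}t^k$ and give $x_{i,k}$ weight $k$. The coefficient $f_n$ of $t^n$ in $f(x(t))$ is homogeneous of degree $n$. We define
\[
e_n(f)=\epsilon(f_n)\in\M_S .
\]
This class is unchanged by coordinate changes and by adding unused variables. It is multiplicative for sums in disjoint variables, and it vanishes where $df(0)\ne0$. For a unit $a$, splitting off hyperbolic planes gives
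\begin{equation}\label{eq_sq}
\LL^{(n-1)/2}e_n(ax^2)=\begin{cases}1&n\text{ odd},\\ \Upsilon(a)&n\text{ even},\end{cases}\qquad \Upsilon(1)=1 .
\end{equation}

\subsection{Motivic nearby and vanishing cycles}
Let $N\subset X=\mathbb{A}^d$ be closed and connected with ideal $I$. Let $\hat{\mathcal{O}}$ be the $I$-adic completion of $\C[X]$, let $f\in I\hat{\mathcal{O}}$, and let $\fa\subset\C[X]$ be a non-zero ideal. The measure of a set of arcs defined modulo $t^{l+1}$ is $\LL^{-ld}$ times the class of its truncation. Let $\alpha_{n,m}(f)\in\M_N$ be the measure of the arcs $\gamma$ with
\[
\gamma(0)\in N,\qquad f(\gamma)\equiv t^n \bmod t^{n+1},\qquad \ord_\gamma\fa=m .
\]
We write $\alpha_n(f)$ when the last condition is dropped, and $\beta_n(f)$ when moreover the second is replaced by $\ord f(\gamma)=n$.

\begin{lem}\label{lem_dl}
There are finitely many classes $c_j\in\M_N$ and integral linear forms $\ell_j,\ell'_j,\nu_j$ on $\Z^{r_j}$ such that
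\[
\alpha_{n,m}(f)=\sum_jc_j\sum_{k\in\Z_{>0}^{r_j},\ \ell_j(k)=n,\ \ell_j'(k)=m}\LL^{-\nu_j(k)} .
\]
The coefficients of $\ell_j$ and $\ell_j'$ are non-negative, and those of $\ell_j+\ell_j'$ are positive. There are similar formulas, with $\ell'_j=0$, for $\alpha_n(f)$ and $\beta_n(f)$.
\end{lem}
\begin{proof}
We may assume $f\ne0$. For a regular function on a smooth variety this is the formula of Denef and Loeser for a log resolution of $f\fa$ \cite{dl,glm}. The $c_j$ are determined by the strata over $N$ and their cyclic covers. The coefficients of the linear forms are the multiplicities of $f$ and $\fa$ and the log discrepancies.

In general $\hat{\mathcal{O}}$ is regular and excellent \cite{va}, so a sequence of blow-ups with regular centres makes $f\fa$ monomial \cite{te}. Record affine charts of these blow-ups, regular sequences defining the centres, and local equations of the final divisors. Record also the expressions of $f$, $\fa$ and the total transforms of the exceptional divisors as monomials up to units. These data amount to a solution in $\hat{\mathcal{O}}$ of finitely many polynomial equations over $\C[X]$.

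By Popescu's approximation theorem \cite[Tag 0AH5]{stacks}, for every $l\ge2$ there is a solution on an \'etale neighbourhood of $N$ which is congruent to the given one modulo $I^l$. Let $f^{(l)}$ be its function. At a point over $N$, being part of a regular system of parameters is a condition modulo $I^2$. By induction on the number of blow-ups, the new data therefore give a log resolution of $f^{(l)}\fa$ near $N$. Its strata and covers over $N$ and its numerical data do not depend on $l$. Since $f$ and $f^{(l)}$ agree on $n$-jets based in $N$ for $l>n$, the lemma follows.
\end{proof}

Thus $\alpha_n(f)$ and $\beta_n(f)$ are recurrent. As in \cite{dl} we put $\psi_f=\Lim\alpha_n(f)$ and $\varphi_f=\psi_f-1$. We write $e_n(f)\in\M_N$ for the class attached to the Taylor expansion of $f$ along $N$.

\begin{lem}\label{lem_lim}
The sequence $e_n(f)$ is recurrent, and $\Lim e_n(f)=-\varphi_f$.
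\end{lem}
\begin{proof}
Consider the jets along which $f$ has order $m<n$. The substitution $t\mapsto t+t^{n-m+1}/(mf_m)$ adds $1$ to $f_n$ and is $\mu_n$-equivariant. So these jets contribute nothing to $e_n(f)$. Hence $e_n(f)=\gamma_n-\alpha_n(f)$, where $\gamma_n$ is the measure of $\{\ord f>n\}$. From $\gamma_0=1$ and $\gamma_{n-1}-\gamma_n=\beta_n$ we get
\[
\sum_{n\ge0}\gamma_n\tau^n=\frac{1-\sum_{n\geq 1}\beta_n\tau^n}{1-\tau}.
\]
This vanishes at $\tau=\infty$, so $\Lim\gamma_n=1$.
\end{proof}

\subsection{Motivic Donaldson-Thomas invariants}
For a dimension vector $\vv$ put $V_i=\C^{v_i}$ and
\[
M(\vv)=\bigoplus_{a\in Q_1}\Hom(V_{t(a)},V_{h(a)}),\qquad G(\vv)=\prod_{i\in Q_0}\mathrm{GL}(V_i).
\]
Put $\chi(\vv,\vv')=\sum_iv_iv_i'-\sum_av_{t(a)}v'_{h(a)}$ and $\langle\vv,\vv'\rangle=\chi(\vv,\vv')-\chi(\vv',\vv)$. The latter is the Euler form of $\D$.

Let $Z(\vv)\subset M(\vv)$ be the reduced locus of $J$-modules, and let $f_\vv=\tr W$. In the complete setting $f_\vv$ is a formal function along the nilpotent cone, on which it vanishes. In the finite setting we subtract from $f_\vv$ its value on each connected component of $Z(\vv)$, so all critical values are counted. If there is a cut, the only critical value is $0$. We define classes in $\M_{Z(\vv)}$ by
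\[
w_n=\LL^{-(n-1)\chi(\vv,\vv)/2}e_n(f_\vv),\qquad w=\Lim w_n=-\LL^{\chi(\vv,\vv)/2}\varphi_{f_\vv}.
\]
\begin{defn}\label{def_dt}
For a subcategory $\mathcal{C}$ given by invariant open subsets $\mathcal{C}(\vv)\subset Z(\vv)$, put
\[
\Mvir(\mathcal{C};\vv)=\frac1{[G(\vv)]}\int_{\mathcal{C}(\vv)}w\ \in\M_\C[(1-\LL^n)^{-1}:n\ge1].
\]
The series $\A(\mathcal{C})=\sum_\vv\Mvir(\mathcal{C};\vv)y_\vv$ lies in the motivic torus, whose product is $y_\vv y_{\vv'}=\LL^{\langle\vv,\vv'\rangle/2}y_{\vv+\vv'}$.
\end{defn}
This is the normalization $[\mathrm{crit}(f_\vv)]_{\mathrm{vir}}/[G(\vv)]_{\mathrm{vir}}$ of \cite{nagao}.

\section{Isomorphisms of Jacobi algebras}
\subsection{The path method on jet spaces}
\begin{prop}\label{prop_path}
Let $K\supset\C$ be a field and $f,g\in K[[x_1,\dots,x_d]]$. Suppose that $\partial_ig=\sum_jA_{ij}\partial_jf$ for a matrix $A$ of power series, and that the eigenvalues of $A(0)$ lie in $\C^*$. Then $e_n(f)=e_n(g)$ for all $n$.
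\end{prop}
\begin{proof}
After a linear change of coordinates, $A(0)$ is triangular. Put
\[
h=g-f,\qquad f^\lambda=f+\lambda h,\qquad A^\lambda=1+\lambda(A-1).
\]
The polynomial $\det A^\lambda(0)$ lies in $\C[\lambda]$ and is non-zero at $0$ and $1$. Choose a simply connected domain $\Delta\subset\C$ which contains $0$ and $1$ and none of its roots. Let $\mathcal{H}$ be the ring of holomorphic functions on $\Delta$. The matrix $B=(A-1)(A^\lambda)^{-1}$ has entries in $(K\otimes_\C\mathcal{H})[[x]]$, and $\partial_ih=\sum_jB_{ij}\partial_jf^\lambda$.

Let $P=K[x_{i,k}]$. Define a derivation $\xi$ of $P\otimes_\C\mathcal{H}$, of weight $0$, by
\[
\xi(x_j(t))\equiv\frac1n\sum_it\,\frac{dx_i}{dt}\,B_{ij}(x(t))\mod t^{n+1}.
\]
By the chain rule, $\xi(f_n^\lambda)$ is the coefficient of $t^n$ in $\frac1nt\frac d{dt}h(x(t))$, which is $h_n$. So $f^\lambda_n$ is a solution of the linear equation $dp/d\lambda=\xi(p)$.

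Now $\xi(x_{j,k})$ equals $\frac kn\sum_iB_{ij}(0)x_{i,k}$ plus monomials with at least two factors. The matrix $B(0)$ is triangular with diagonal entries in $\mathcal{H}$. Hence $\xi$ is triangular on the finitely many monomials of each weight, again with diagonal entries in $\mathcal{H}$. The equation can therefore be solved uniquely for every initial value, using only exponentials in $\mathcal{H}$ and primitives in $K\otimes_\C\mathcal{H}$. Products of solutions are solutions. So $p(0)\mapsto p(1)$ is a graded $K$-algebra automorphism of $P$, and it sends $f_n$ to $g_n$.
\end{proof}

\subsection{Dependence on the Jacobi algebra}
\begin{thm}\label{thm_jac}
In the complete setting, every $\C$-linear equivalence $\md J\simeq\md J'$ is induced, after renumbering the vertices, by equivariant isomorphisms $Z(\vv)\simeq Z'(\vv)$ which identify $w_n$ with $w_n'$ for all $n$. In particular $\A_{Q,W}$ depends only on the algebra $J$.
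\end{thm}
\begin{proof}
The functor $E\mapsto E_i$ is pro-represented by the projective cover of $s_i$, and $J$ is the endomorphism algebra of the sum of these functors. So the equivalence comes from a continuous isomorphism $J\simeq J'$ matching the idempotents.

We may add to a QP a loop $a$ with the term $a^2$, or a $2$-cycle with the term $ab$. This changes neither $J$ nor, by \eqref{eq_sq}, the classes $w_n$. The number of arrows $i\to j$ minus $\dim\Ext^1(s_i,s_j)$ is the rank of a block of the quadratic part of $W$, so it is symmetric in $i$ and $j$. We can therefore arrange that $Q=Q'$.

Let $\m$ be the arrow ideal of $\widehat{\C Q}$. The two surjections $\widehat{\C Q}\to J$ differ by an automorphism: first match them modulo the square of the radical by a linear change of the arrows, then correct by elements of $\m^2$. Automorphisms act on the formal neighbourhoods of nilpotent representations by coordinate changes. So we may assume that $W$ and $W'$ have the same closed Jacobian ideal $I$.

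Both $(\partial_aW)_a$ and $(\partial_aW')_a$ span $I/\overline{\m I+I\m}$. Their images thus differ by an invertible complex matrix $(c_{ab})$ which only mixes parallel arrows. Hence there are convergent expressions
\[
\partial_aW'=\sum_bc_{ab}\,\partial_bW+\sum_{b,p,q}c_{abpq}\;p\,(\partial_bW)\,q,
\]
where $p$ and $q$ are paths, not both trivial.

Let $\rho$ be a point of $Z(\vv)$ with residue field $K$, and let $E$ be the corresponding module. Under the trace pairing, $df_\vv(\rho+x)=(\partial_aW(\rho+x))_a$. So $df_\vv'=A\,df_\vv$ for a matrix $A$ over $K[[x]]$. The filtration $\m^jE$ induces a filtration on $M(\vv)^*\otimes K$, and $A(0)$ acts on the associated graded space through $(c_{ab})$. Its eigenvalues therefore lie in $\C^*$. We conclude by Proposition \ref{prop_path} and (M1).
\end{proof}

\section{Factorization property}\label{sec_fp}
\subsection{The integral identity}
\begin{prop}\label{prop_int}
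Let $\Gm$ act on a vector space $X=X_0\oplus X_+\oplus X_-$ with weights $0,1,-1$, and put $d_\pm=\dim X_\pm$. Let $S\subset X_0$ be closed. Let $f$ be an invariant formal function along $N=S\times X_+$ which vanishes on $N$. Then
\[
\int_{X_+}\varphi_f=\LL^{d_+}\varphi_{f|_{X_0}}\quad\text{in }\M_S .
\]
\end{prop}
\begin{proof}
We may assume that $S$ is connected and $d_\pm>0$. Let $\fa$ be generated by the products of a coordinate on $X_+$ and a coordinate on $X_-$. Let $f^0$ be the pull-back of $f|_{X_0}$ to $X$. The identity is clear for $f^0$, and $f\equiv f^0$ modulo $\fa$. So $\alpha_n(f)-\alpha_n(f^0)=\sum_{m\le n}(\alpha_{n,m}(f)-\alpha_{n,m}(f^0))$. It suffices to show, for every invariant $f$, that
\begin{equation}\label{eq_zero}
\Lim\sum_{m\le n}\int_{X_+}\alpha_{n,m}(f)=0 .
\end{equation}

An arc counted here has $\ord\gamma_+=a$ and $\ord\gamma_-=m-a$ with $0\le a<m$. The map $\gamma\mapsto(\gamma_0,t^{-a}\gamma_+,t^a\gamma_-)$ preserves $f$ and reduces $a$ to $0$. It twists the $\mu_n$-action by the $\Gm$-action. As the latter is free on these arcs, the twist does not affect classes over $S$. So the arcs with a given $a$ have $\LL^{a(d_--d_+)}$ times the measure of those with $a=0$.

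Restrict Lemma \ref{lem_dl} to $S\times(X_+\setminus0)$. It expresses the sequence in \eqref{eq_zero} as a linear combination of sums of $\LL^{a(d_--d_+)-\nu(k)}$ over the lattice points with $\ell(k)=n$ in cones
\[
C=\{(k,a)\in\mathbb{R}^r_{>0}\times\mathbb{R}\mid0\le a<\ell'(k)\le\ell(k)\}.
\]
The form $\ell$ is positive on $\overline C\setminus0$. Such a sequence is recurrent, and its $\Lim$ is minus the compactly supported Euler characteristic of $C$ \cite[\S2.9]{glm}. This is zero because $C$ is fibred in half-open intervals.
\end{proof}

\subsection{Torsion pairs}
\begin{thm}\label{thm_fp}
If $(\T,\F)$ is a torsion pair in $\md J$ given by open conditions, then $\A_{Q,W}=\A(\T)\times\A(\F)$.
\end{thm}
\begin{proof}
For $\vv=\vv_1+\vv_2$, decompose $M(\vv)$ into the block diagonal part $X_0=M(\vv_1)\oplus M(\vv_2)$, the upper block $X_+$ and the lower block $X_-$. Let $P\subset G(\vv)$ be the block upper triangular subgroup, and put $Y=Z(\vv)\cap(\T(\vv_1)\times\F(\vv_2)\times X_+)$. The map $\coprod_{\vv_1+\vv_2=\vv}G(\vv)\times^PY\to Z(\vv)$ is bijective, hence a piecewise isomorphism. The contribution of $(\vv_1,\vv_2)$ to $\Mvir(\md J;\vv)$ is thus $[P]^{-1}\int_Yw$.

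Vanishing cycles are zero at non-critical points, so we may integrate over all of $X_+$. By Proposition \ref{prop_int} and the multiplicativity of $e_n$, the contribution is $\LL^c\,\Mvir(\T;\vv_1)\Mvir(\F;\vv_2)$ with
\[
c=\tfrac12\bigl(\chi(\vv_1,\vv_2)+\chi(\vv_2,\vv_1)\bigr)-\chi(\vv_2,\vv_1)=\tfrac12\langle\vv_1,\vv_2\rangle.\qedhere
\]
\end{proof}

\section{Wall-crossing formula}
\subsection{Hom complexes}
Let $R$ be a commutative $\C$-algebra. Let $\D_R\subset D(\Gamma\otimes R)$ be the thick subcategory generated by the $s_i\otimes R$ in the complete setting, and the subcategory of $R$-perfect objects in the finite setting. Call a dg $\Gamma\otimes R$-module \emph{finite} if each $E_i$ is a bounded complex of finitely generated projective $R$-modules and, in the complete setting, long paths act by zero.

The algebra $\Gamma$ has generators $a,a^*,\theta_i$ of degrees $0,-1,-2$. For finite $E$ and $F$, the standard resolution of $E$ gives a complex
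\[
T(E,F)=\bigoplus_i\Hom_R(E_i,F_i)\oplus\bigoplus_{c=a,a^*,\theta_i}\Hom_R(E_{t(c)},F_{h(c)})[\deg c-1].
\]
The resolution shows that finite modules are compact. They lie in $\D_R$; in the complete setting this follows by filtering by powers of the arrow ideal. We recall the standard properties of $T$ (\cite[\S8]{ks}, \cite[Appendix]{ke}, \cite[Appendix]{ky}).
\begin{itemize}
\item[(T1)] $T(E,F)$ computes $\RHom(E,F)$ and commutes with base change. A cocycle of degree $1$ makes $F\oplus E$ a finite module representing the extension.
\item[(T2)] The supertrace gives a perfect, graded symmetric pairing of complexes $\langle\,,\rangle\colon T(E,F)\otimes T(F,E)\to R[-3]$, natural for maps of dg modules. The summands for $a^*$ and $\theta_i$ form a subcomplex $L(E,F)$ whose annihilator is $L(F,E)$. The form $b_E(x,x')=\langle dx,x'\rangle$ on $T^1(E,E)$ is symmetric.
\item[(T3)] If $E$ is the module given by $\rho\in Z(\vv)$, then $d\colon T^0\to T^1$ is the infinitesimal action $\mathrm{Lie}\,G(\vv)\to M(\vv)$, and $b_E$ is the Hessian of $f_\vv$ at $\rho$.
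\end{itemize}
From now on $K$ is a field containing $\C$. For a finite module $E$ over $K$, let $[b_E]\in\mathrm{Witt}(K)$ be the class of the non-degenerate part of $b_E$. Signs do not matter here, as $-1$ is a square.

\begin{lem}\label{lem_fin}
\textup{(1)} If $R=K$ or $K[z]$, every object of $\D_R$ is isomorphic to a finite module.

\noindent\textup{(2)} The pairings define a Serre duality on $\D_K$, and $[b_E]$ depends only on the isomorphism class of $E$ in $\D_K$.
\end{lem}
\begin{proof}
(1) By truncation and (T1) it suffices to treat $J\otimes R$-modules which are free or torsion over $R$. Free ones are finite. A torsion module $E$ over $K[z]$ is the cone of $z\otimes1-1\otimes z$ on $E\otimes_KK[z]$.

(2) Let $c\in T^0(E,F)$ be a cocycle. The cocycle $(\mathrm{id},-c)$ defines an extension $E^+$ of $E[1]$ by $E\oplus F$. The inclusions $E\to E^+\leftarrow F$ represent $c$, and the second is a quasi-isomorphism. So the pairing is natural for all morphisms of $\D_K$. It also follows that we only need the invariance of $[b_E]$ under a quasi-isomorphism of dg modules $g\colon E\to F$.

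The subspace $L^1\subset T^1(E,E)$ is isotropic for $b_E$. Its orthogonal is the preimage of the cocycles of $T/L$. So $[b_E]$ is the class of the form $\langle\partial x,x'\rangle$ on $H^1(T/L)$, where $\partial\colon H^1(T/L)\to H^2(L)$ is the connecting map. Composition with $g$ identifies these cohomology groups for the four pairs $(F,E)$, $(E,E)$, $(F,F)$, $(E,F)$. The identifications respect $\partial$ and the pairings.
\end{proof}

\subsection{Standard equivalences and Serre duality}
Call $\Phi$ \emph{standard} if it comes from a derived Morita equivalence (finite setting) or from a quasi-equivalence of the dg categories $\D$ and $\D'$ (complete setting). It is then the derived tensor product with a bimodule. In the complete setting we take $\Phi(s)\otimes^L_{\RHom(s,s)}\RHom(s,\Gamma)$, where $s=\bigoplus s_i$ is compact. Hence $\Phi$ extends to equivalences $\D_R\simeq\D_R'$ which commute with base change, also for commutative dg algebras $R$. Until \S\ref{ss_proof} we assume that $\Phi$ is standard.

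Let $E,F$ be finite, and let $E',F'$ be finite models of their images. Then $\Phi$ gives a homotopy equivalence $\Phi_{E,F}\colon T(E,F)\to T(E',F')$. Define an endomorphism $U$ of $T(E,F)$ by
\[
\langle\Phi_{E,F}\,x,\Phi_{F,E}\,x'\rangle'=\langle Ux,x'\rangle ,
\]
and put $u_E=U(\mathrm{id}_E)\in\Hom(E,E)$. This commutes with base change. Over a field, the uniqueness of Serre duality shows that $u$ is an automorphism of the identity functor, and that $U$ acts on $\Ext^*(E,F)$ by composition with $u_E$.

In cases (a) and (b) of Theorem \ref{main}, every finite dimensional module $E$ over $K$ has a \emph{contraction}. This is a family $E_z$ of $J$-modules, free over $K[z]$, such that $E_1=E$ and all arrows act by zero on $E_0$. In case (a), split the radical filtration and conjugate by the operator which is $z^j$ on the $j$-th layer. In case (b), multiply each arrow by $z$ to the power of its weight.

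\begin{lem}\label{lem_u}
In cases \textup{(a)} and \textup{(b)}, the eigenvalues of $u_E$ for any module $E$ over $K$ are among the numbers $u_{s_i}\in\C^*$.
\end{lem}
\begin{proof}
By naturality we may assume that $K$ is algebraically closed and $E$ is simple. Then $E_z$ is simple for $z\ne0$, so $u$ acts on the contraction by a scalar in $K[z]$. This polynomial has no zeros, so it is constant. Now evaluate at $z=0$.
\end{proof}

\subsection{The minimal part}
Let $E$ be the module given by a $K$-point $\rho$ of $Z(\vv)$. Write $T^1(E,E)=dT^0\oplus H\oplus H^c$, where $H\simeq\Ext^1(E,E)$ consists of cocycles. By (T3), the invariance of $f_\vv$ and the formal Morse lemma, there are coordinates over $K$ in which, up to a constant,
\[
f_\vv=f^{\min}+q .
\]
Here $f^{\min}\in P:=K[[H^*]]$ has order at least $3$, the form $q$ on $H^c$ is non-degenerate of class $[b_E]$, and the variables in $dT^0$ do not occur. Explicitly $f^{\min}(h)=f_\vv(\rho(h))$, where $\rho(h)\in\rho+h+H^c$ is the formal solution of $df_\vv|_{H^c}=0$. Let $I\subset P$ be the Jacobian ideal of $f^{\min}$. Then $\rho(h)$ is a miniversal deformation of $E$ over $P/I$.

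Since $-\chi(\vv,\vv)=\dim\Ext^1(E,E)-\dim\Hom(E,E)+\rk q$, we have
\begin{equation}\label{eq_w}
w_n|_\rho=\LL^{\frac{n-1}2(\dim\Ext^1(E,E)-\dim\Hom(E,E))}\,e_n(f^{\min})\cdot\LL^{\frac{n-1}2\rk q}\,e_n(q).
\end{equation}

\begin{prop}\label{prop_min}
Suppose that $E'=\Phi(E)$ is a module and that the eigenvalues of $u_E$ lie in $\C^*$. Then $e_n(f^{\min})=e_n(f'^{\min})$.
\end{prop}
\begin{proof}
A perfect complex over an artinian local ring is a free module if its special fibre is concentrated in degree $0$. So $\Phi$ identifies the deformation functors of $E$ and $E'$, and hence their miniversal deformations. We lift this to an identification $P=P'$. Then $I=I'$, and the tangent spaces are identified by $\Phi$.

Let $\m\subset P$ be the maximal ideal. For $l\ge2$ put $I_l=I+\m^l$ and $O=I_l/\m I_l$. The dg algebra $\tilde R=[O\to P/\m I_l]$, in degrees $-1$ and $0$, is quasi-isomorphic to $P/I_l$. The deformation over $P/I_l$ lifts to a dg module $\tilde E=E\otimes_K\tilde R$ as follows: the arrows act by $\rho(h)$, the generator $a^*$ acts by the class in $O$ of the matrix $\partial_aW(\rho(h))$, and $\theta_i$ acts by zero. Define $\tilde E'$ likewise. Base change along a quasi-isomorphism is an equivalence, so $\Phi(\tilde E)\simeq\tilde E'$, compatibly with $\Phi(E)=E'$.

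Base change along $\tilde R\to K\oplus O[1]$ turns $\tilde E$ into an extension of $E$ by $E\otimes O[1]$. Its class in $\Ext^2(E,E)\otimes O$ is represented by $(\partial_aW(\rho(h)))_a=df_\vv(\rho(h))$. Under the duality $\Ext^2(E,E)=H^*$ this class is $df^{\min}$. The functor $\Phi$ sends it to the corresponding class for $E'$. Therefore
\[
df'^{\min}\equiv U\,df^{\min}\mod\m I+\m^{l+1}.
\]
This holds for all $l$, hence modulo $\m I$. So $df'^{\min}=A\,df^{\min}$ with $A(0)=U|_{\Ext^2(E,E)}$, and Proposition \ref{prop_path} applies.
\end{proof}

\subsection{The quadratic part}
\begin{prop}\label{prop_witt}
In cases \textup{(a)} and \textup{(b)}, for every module $E$ over $K$ the class $[b_E]-[b_{\Phi(E)}]$ lies in the image of $\mathrm{Witt}(\C)$.
\end{prop}
\begin{proof}
Let $E_z$ be the contraction, and let $E'_z$ be a finite model of its image over $R=K[z]$. Let $T,T'$ be their endomorphism complexes and $b,b'$ their forms. Let $M$ be the torsion submodule of $H^2(T)$. It is also the torsion of the cokernel of $b\colon T^1\to(T^1)^*$. It carries the symmetric linking form
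\[
\mathrm{lk}(\xi,\eta)=\langle\xi,x\rangle/r\in K(z)/R,\qquad\text{where }dx=r\eta,\ 0\ne r\in R .
\]
We have $\mathrm{lk}'(\Phi\xi,\Phi\eta)=\mathrm{lk}(U\xi,\eta)$. Both forms are symmetric, so $U$ is self-adjoint on $M$.

For a prime $p\in R$, the module $M/pM$ embeds in $H^2(T/pT)$. By Lemma \ref{lem_u} over the field $R/p$, the operator $\prod_i(U-u_{s_i})$ is nilpotent there. So it is nilpotent on $M$. Hence $U|_M$ has a square root which is a complex polynomial in $U$. Then $\Phi\circ U^{-1/2}$ is an isometry of the linking forms.

Over $R_{(p)}$ diagonalize $b$ as $0\oplus\bigoplus_{j\ge0}p^jb_j$, with $b_j$ unimodular. For $j\ge1$ the reduction $\bar b_j$ is determined by the linking form: it is isometric to the form induced by $p^j\,\mathrm{lk}$ on $M[p^j]/(M[p^{j-1}]+pM[p^{j+1}])$. So $\bar b_j\simeq\bar b'_j$ for $j\ge1$. Consequently $\omega=[b]-[b']\in\mathrm{Witt}(K(z))$ has second residue $0$ and first residue $[\bar b_0]-[\bar b_0']$ at every $p$.

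By Milnor's theorem \cite[Theorem 5.3]{mi}, a class whose second residues at all primes of $K[z]$ vanish comes from $\mathrm{Witt}(K)$. Its first residues at $z=1$ and $z=0$ then agree, that is,
\[
[b_{E_1}]-[b_{E_1'}]=[b_{E_0}]-[b_{E_0'}].
\]
The module $E_0$ is defined over $\C$, and $E'_0$ is isomorphic in $\D'_K$ to a finite module defined over $\C$. Lemma \ref{lem_fin} (2) finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{ss_proof}
First let $\Phi$ be standard. Euler characteristics of perfect complexes are constant in families. So contractions show that the dimension vector of $\Phi(E)$ is a linear function $\phi$ of that of $E$. The same holds for $\Phi^{-1}$, so $\phi$ is an isomorphism. It preserves the Euler form.

For \eqref{eq_inv} we may shift $\Phi$ and assume $m=0$. Put $\vv'=\phi(\vv)$. The image under $\Phi$ of the universal module is a perfect complex on $Z(\vv)$. Thus $\mathcal{C}_0(\vv)$ is open, and on it this image is a family of modules. Let $Y$ be its bundle of frames. On reduced test schemes, $Y$ parametrizes triples consisting of $\rho\in Z(\vv)$, $\rho'\in Z'(\vv')$ and an isomorphism $\Phi(E_\rho)\simeq E_{\rho'}$. So $Y$ is a $G(\vv')$-torsor over $\mathcal{C}_0(\vv)$ and a $G(\vv)$-torsor over $\mathcal{C}_0'(\vv')$.

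Compare the expressions \eqref{eq_w} at any scheme point of $Y$. The minimal parts agree by Lemma \ref{lem_u} and Proposition \ref{prop_min}. By Proposition \ref{prop_witt}, $q$ and $q'$ become isometric after adding sums of squares. So the quadratic factors agree by \eqref{eq_sq}. By (M1), $w_n=w_n'$ on $Y$ for each $n$, and hence $w=w'$ on $Y$. The groups are special, so
\[
[G(\vv')]\int_{\mathcal{C}_0(\vv)}w=\int_Yw=\int_Yw'=[G(\vv)]\int_{\mathcal{C}'_0(\vv')}w' .
\]
This is \eqref{eq_inv}.

Now let $\Phi$ be any linear triangle equivalence in the complete setting. The objects $\Sigma_i=\Phi^{-1}(s_i')$ generate $\D$ and satisfy
\[
\Ext^{<0}(\Sigma_i,\Sigma_j)=0,\qquad \dim\Hom(\Sigma_i,\Sigma_j)=\delta_{ij}.
\]
By \cite[\S8.1, Theorem 9]{ks}, a $3$-Calabi-Yau $A_\infty$-category generated by such a collection is the category of a quiver with a formal potential $(Q'',W'')$, with the $\Sigma_i$ as its simples. This category is $\D''$ by Koszul duality \cite[Appendix]{ky}. So there is a standard equivalence $\Psi\colon\D\to\D''$ with $\Psi(\Sigma_i)=s_i''$.

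The functor $\Phi\Psi^{-1}$ matches the simples, so it restricts to a linear equivalence $\md J''\simeq\md J'$. In particular $\Phi$ and $\Psi$ define the same categories $\mathcal{C}_m$. Thus \eqref{eq_inv} for $\Phi$ follows from \eqref{eq_inv} for $\Psi$ and Theorem \ref{thm_jac}.

Finally let $\Phi$ be a tilting. Theorem \ref{thm_fp} and \eqref{eq_inv} give
\[
\A_{Q,W}=\A(\T)\times\EE(\F),\qquad \A_{Q',W'}=\A(\mathcal{C}_1')\times\A(\mathcal{C}_0')=\EE(\F[1])\times\A(\T).
\]
So both sides of \eqref{eq_wc} equal $\A(\T)$.\qed

\subsection{Proof of Theorem \ref{main2} (1)}
We repeat the argument of \S\ref{ss_proof}. Take a point of $Y$, and let $S$ be a dense affine open subset of its closure. By assumption $u$ is one fixed scalar at all closed points of $S$, hence also at the generic point. So Proposition \ref{prop_min} applies. By \eqref{eq_rel} and \eqref{eq_sq}, it remains to show that $\det q/\det q'$ is a square.

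For $(x_1,x_2)\in S\times S$, the maps $\Phi_{E_{x_1},E_{x_2}}$ form a homotopy equivalence of complexes of free modules with given bases. Its determinant $\delta(x_1,x_2)$ is a unit on $S\times S$. By Rosenlicht's lemma \cite{ro}, a unit on a product of irreducible varieties has the form $\delta_1(x_1)\delta_2(x_2)$. The duality has odd degree, so
\[
\delta(x_1,x_2)/\delta(x_2,x_1)=\pm\det U,
\]
which is constant. Hence $\delta_1/\delta_2$ is constant, and $\delta(x,x)$ is a square.

At the generic point choose bases of $T^0$ and $T^1$ adapted to cocycles and coboundaries, and the dual bases of $T^3$ and $T^2$. Do the same for $T'$. This changes $\delta(x,x)$ by a square. In the new bases it equals $\pm(\det q/\det q')^{\pm1}$ times the determinant of $\Phi$ on $\Ext^*(E,E)$. The latter is a square, since $\Phi$ preserves the duality up to a complex scalar.\qed

\subsection{Mutation: proof of Theorem \ref{main2} (2)}\label{ss_mut}
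For each pair of arrows $a\colon i\to k$ and $b\colon k\to j$, add an arrow $[ba]\colon i\to j$. Replace the arrows $a,b$ at $k$ by opposite arrows $\bar a,\bar b$. Put $W'=[W]+\sum[ba]\bar a\bar b$, where $[W]$ is $W$ rewritten in the new arrows. The QP used in \cite{nagao} differs from this one by an automorphism and a trivial summand, which do not change the series. The map $\phi$ replaces $v_k$ by $\sum_{h(a)=k}v_{t(a)}-v_k$.

By Theorem \ref{thm_fp}, we must compare the invariants of $\{\Hom(E,s_k)=0\}$ and $\{\Hom(s_k',E')=0\}$. Put $V_{\mathrm{in}}=\bigoplus_aV_{t(a)}$ and $V_{\mathrm{out}}=\bigoplus_bV_{h(b)}$. Collect the arrows into maps
\[
V_{\mathrm{in}}\xrightarrow{\alpha}V_k\xrightarrow{\beta}V_{\mathrm{out}},\qquad
V_{\mathrm{out}}\xrightarrow{\bar\beta}V_k'\xrightarrow{\bar\alpha}V_{\mathrm{in}}\xrightarrow{\gamma}V_{\mathrm{out}} .
\]
The two conditions say that $\alpha$ is surjective and that $\bar\alpha$ is injective. Writing $x$ for the other arrows and $F=\tr[W]$, the two functions are $F(\beta\alpha,x)$ and $F(\gamma,x)+\tr(\gamma\bar\alpha\bar\beta)$.

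Divide by the free actions of $\mathrm{GL}(V_k)$ and $\mathrm{GL}(V_k')$. Both spaces become vector bundles over the Grassmannian of exact sequences $0\to V_k'\to V_{\mathrm{in}}\to V_k\to0$. On a standard affine chart split this sequence and write $\gamma=(\beta,\gamma')$. Then $F(\gamma,x)=F(\beta\alpha,x)+\tr(\gamma'G)$ for a polynomial matrix $G$ which does not involve $\bar\beta$. After translating $\bar\beta$ by $G$, the second function is the first plus the hyperbolic form $\tr(\gamma'\bar\beta)$ in separate variables. So the virtual motives of the two quotients agree. Dividing by the virtual motive of $\prod_{i\ne k}\mathrm{GL}(V_i)$ gives the claim.\qed

\end{document}
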